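\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bnu}{\bar\nu}
\newcommand{\nm}[1]{\|#1\|_{*}}
\newcommand{\stm}[1]{\par\bigskip\noindent{\bf #1:}\ }
\newcommand{\pf}[1]{\par\bigskip\noindent{\it #1.}\ }

\begin{document}
\begin{center}
{\bf Ferromagnetism below the flat-band filling\\
in the Hubbard model on the complete graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hubbard model on the complete graph with $N$ sites and uniform
hopping is a saturated ferromagnet when it has $N-1$ electrons.
Removing one more electron destroys this property.
We allow general hopping amplitudes, with a flat lowest band of any
dimension $D$, and ask how many electrons can be removed.
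For almost every band we find the answer up to a universal factor:
the critical number of holes per electron is of order $(N-D)/D$.
For a random band with $D$ proportional to $N$ we prove more.
Over an interval of electron densities and for every $U>0$, each
flipped spin costs an energy that is bounded below independently of
$N$, and the ferromagnetism survives every small change of the hopping
matrix.

The proofs treat all values of the total spin.
This is necessary, because a published theorem which reduces the
problem to a single spin flip fails below the flat-band filling.
We give a counterexample.
\end{abstract}

\section{The problem}
\label{s:problem}
Let $c_{x\sigma}$ annihilate an electron with spin $\sigma=\up,\dn$ at
the site $x\in\{1,\ldots,N\}$, and put
$\hat n_{x\sigma}=c^\dagger_{x\sigma}c_{x\sigma}$. We study
\begin{equation}
H=\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}
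+U\sum_x\hat n_{x\up}\hat n_{x\dn},\qquad U>0 .
\label{H}
\end{equation}
The Hermitian matrix $T=(t_{xy})$ may connect any two sites.
We shift it so that its lowest eigenvalue is zero, and call
$V=\ker T$ the flat band. Let $D=\dim V<N$, let $s=N-D$ be the rank of
$T$, and let $t$ be the lowest nonzero eigenvalue.
We write $P$ for the orthogonal projection onto $V$, and $Q=1-P$.
The electron number $n$ satisfies $2\le n\le D$, and $h=D-n$ is the
number of holes.

The ground states have energy zero. They are the states built from $V$
in which no site is doubly occupied, so they depend only on $V$.
We say that $V$ is {\em ferromagnetic at $n$} if all of them have total
spin $S=n/2$. The operator $M=n/2-S$ counts flipped spins.
Let $H_0$ be (\ref{H}) with $T=Q$ and $U=1$, so that
$H\ge\min(t,U)H_0$.

Uniform positive hopping has $s=1$. Mielke and Tasaki \cite{note} showed
that this model is ferromagnetic at $n=N-1$, as a case of
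\cite{M91,MT93}, and observed that it is not ferromagnetic for smaller
$n$. For general $V$ and $h=0$, Mielke \cite{M93} proved that
ferromagnetism is equivalent to the irreducibility of $P$.
Stability under certain perturbations is also known at $h=0$; see
\cite{T03,KNKA}.

Much less is known for $h>0$. For the usual lattice models the ground
states are not all saturated once there are a few holes,\footnote{If
$V$ contains a state supported on $r$ sites and $h\ge r-1$, put a down
electron in that state and the up electrons in states that vanish on
those sites. This ground state is not saturated.}
and one studies their average spin \cite{MT93,Mak}.
Saturation over a range of densities was obtained in \cite{TT} for
dispersive bands, in a limit of infinite repulsion and band gap.
For general flat bands, Mielke \cite{M99a,M99b} proposed a reduction to
one spin flip, but gave no condition that excludes such a flip when
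$h>0$.

In our results, ``almost every'' and ``random'' refer to the unitarily
invariant measure on the $D$-dimensional subspaces of $\C^N$.

\stm{Theorem 1}
There is a universal $\alpha>0$ such that, for all $N>D\ge n\ge2$:
\begin{itemize}
\item[(a)] if $h/n\le\alpha\,s/D$, almost every $V$ is ferromagnetic at
$n$;
\item[(b)] if $(h+1)/n>s/D$, that is, if $nN<D(D+1)$, no $V$ is
ferromagnetic at $n$.
\end{itemize}

For $s=1$ this reduces to the statements of
\cite{note}.\footnote{Rescaling the sites does not affect
ferromagnetism, as is clear from Section~\ref{s:third}. Hence for $s=1$
``almost every'' covers all bands $\{v:\sum_x\lambda_xv_x=0\}$ with
nonzero $\lambda_x$.}
Our main result is a quantitative version of (a).

\stm{Theorem 2}
Let $V$ be random.
\begin{itemize}
\item[(a)] For each $\nu_0\in(0,1/2]$ there is $\gamma\in(0,1]$ with the
following property. If $\nu_0\le D/N\le1-\nu_0$, then with probability
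tending to one as $N\to\infty$,
\[
H_0\ge\gamma M\qquad\text{for all $n$ with }0\le h\le\gamma N .
\]
\item[(b)] There is a universal $C_0$ such that, with probability at
least $1-e^{-D}$,
\[
H_0\ge\frac{n}{48N}\,M\qquad\text{for all $n\le D$ with }nN\ge C_0D^2 .
\]
\end{itemize}

Thus a random band with $D\approx\nu N$ is ferromagnetic, with a uniform
spin gap, at all densities $n/N$ between $\min(C_0\nu^2,\nu-\gamma)$ and
$\nu$. Below the density $\nu^2$ no band is ferromagnetic.
The gap allows us to give up flatness altogether.

\stm{Corollary}
Suppose that $H_0\ge\gamma M$ for $n$ electrons, with $0<\gamma\le1$.
Let $T'$ be any Hermitian matrix with $\|T'\|\le\gamma\min(t,U)/20$.
Let $H'$ be (\ref{H}) with hopping $T+T'$, and let $E_{\rm F}$ be the sum
of the $n$ lowest eigenvalues of $T+T'$. Then
\[
H'-E_{\rm F}\ge\tfrac13\gamma\min(t,U)\,M .
\]
In particular, the ground states of $H'$ are the fully polarized Fermi
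seas and their spin rotations.
\par\bigskip

Sections \ref{s:first} and \ref{s:second} prove the two parts of
Theorem~2, and Section~\ref{s:third} deduces Theorem~1.
Section~\ref{s:first} also contains explicit examples with
$t_{xy}=\pm1$ for $x\neq y$.
Section~\ref{s:counter} gives the counterexample to the theorem of
\cite{M99b}. We do not determine the best constant in Theorem~1, and we
make no claim about short-range hopping.

\section{Preliminaries}
\label{s:prelim}
Put $a_{x\sigma}=\sum_yP_{xy}c_{y\sigma}$ and
$b_{x\sigma}=c_{x\sigma}-a_{x\sigma}$, so that
$\{a_{x\sigma},a^\dagger_{y\sigma}\}=P_{xy}$.
Let $\F$ be the Fock space of $V$. Define
\[
\rho_{x\sigma}=a^\dagger_{x\sigma}a_{x\sigma},\qquad
W=\sum_x\rho_{x\up}\rho_{x\dn},\qquad
S^+=\sum_xc^\dagger_{x\up}c_{x\dn}=(S^-)^\dagger .
\]
By spin rotation symmetry, it suffices to test our inequalities on
highest weight states. These have $S^+\psi=0$, $p$ up electrons and
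$m\le p$ down electrons, and on them $M=m$.
Let $w(p)$ be the lowest energy of $W$ on the highest weight states in
$\F$ with $p$ up electrons and one down electron.

\stm{Lemma 1}
If $\psi\in\F$ is a normalized highest weight state with $p$ up and
$m\ge1$ down electrons, then $\langle\psi,W\psi\rangle\ge m\,w(p)$.

\pf{Proof}
For an ordered tuple $Y=(y_1,\ldots,y_{m-1})$ let
$\psi_Y=a_{y_1\dn}\cdots a_{y_{m-1}\dn}\psi$. This state has one down
electron, and $S^+\psi_Y=0$. Now use $\sum_Y\|\psi_Y\|^2=m!$ and
$\sum_Y\langle\psi_Y,W\psi_Y\rangle=(m-1)!\,\langle\psi,W\psi\rangle$.
\hfill$\square$

\stm{Lemma 2}
Let $0<\gamma\le1$. Suppose that $W\ge\gamma M-2j$ on the states of $\F$
with $n-j$ electrons, for each $j=0,\ldots,n$. Then $H_0\ge\gamma M/6$
for $n$ electrons.

\pf{Proof}
The hopping part of $H_0$ is
$N_b=\sum_{x,\sigma}b^\dagger_{x\sigma}b_{x\sigma}$. The identity
\[
a_{x\up}a_{x\dn}=c_{x\up}c_{x\dn}+c_{x\dn}b_{x\up}-a_{x\up}b_{x\dn}
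\]
gives $W\le3H_0$. Hence $H_0\ge W/6+N_b/2$.
On the subspace $N_b=j$, the right side is at least
$(\gamma M_V+j)/6$, where $M_V$ is the flip number of the $n-j$
electrons in $V$. Addition of angular momenta gives $M\le M_V+j$.
\hfill$\square$

\pf{Proof of the Corollary}
Let $\varepsilon=\|T'\|$. The $D$ lowest eigenvalues of $T+T'$ lie in
$[-\varepsilon,\varepsilon]$, and the others are at least
$t-\varepsilon$. Let $V'$ be the span of the $D$ lowest eigenvectors,
and define $P',Q',H_0'$ accordingly.
A unit vector $v\in V$ has $\|Q'v\|\le\varepsilon/(t-\varepsilon)$.
Rotation through the principal angles therefore gives a unitary $u$ with
$uV=V'$ and $\|u-1\|\le2\varepsilon/t\le\gamma/10$.

Conjugation by the second quantization of $u$ turns $H_0'$ into $H_0$
with $c$ replaced by $uc$ in the interaction. We have
\[
(uc)_{x\up}(uc)_{x\dn}-c_{x\up}c_{x\dn}
=(uc)_{x\up}((u-1)c)_{x\dn}+((u-1)c)_{x\up}c_{x\dn}.
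\]
On a normalized state with $m$ down electrons, the replacement thus
changes $\langle H_0\rangle^{1/2}$ by at most $2\|u-1\|\sqrt m$.
It follows that $H_0'\ge0.64\,\gamma M$.

Put $T_1=(T+T')P'+\varepsilon Q'$. Then $T+T'\ge T_1+0.9\,tQ'$.
The spectrum of $T_1$ lies in $[-\varepsilon,\varepsilon]$, and its $n$
lowest eigenvalues sum to $E_{\rm F}$. So $n-m$ up and $m$ down
electrons have $T_1$-energy at least $E_{\rm F}-2\varepsilon m$.
Altogether,
\[
H'-E_{\rm F}\ge\bigl(0.9\cdot0.64\,\gamma\min(t,U)-2\varepsilon\bigr)M
\ge\tfrac13\gamma\min(t,U)M .
\]
A polarized Fermi sea has energy $E_{\rm F}$. \hfill$\square$

\section{First proof: few holes}
\label{s:first}
We begin with a deterministic criterion. Put $\nu=D/N$ and
$\bnu=1-\nu$. Let $R_{xy}=|P_{xy}|^2$, let $J$ be the matrix of ones,
and define
\[
K=R-\nu^2I-\frac{\nu\bnu}{N}J,\qquad
\delta=\max(\|K\|,1/N),\qquad
\beta_k=\max_{|E|\le k}\|P_{EE}\| .
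\]
Here $P_{EE}$ is the principal submatrix on the set of sites $E$.
A bound on $\beta_k$ says that no state of the band concentrates on $k$
sites.\footnote{This is a one-sided form of the restricted isometry
property \cite{CT}. The matrix $R$ is known to govern the bound
two-particle spectrum at $h=0$ when $P_{xx}$ is constant \cite{HA}.}

\stm{Proposition 1}
For each $\nu_0\in(0,1/2]$ there is $\gamma>0$ with the following
property. Suppose that $\nu_0\le\nu\le1-\nu_0$, and that for some
$k\le N$
\[
\beta_k\le\nu+\nu\bnu/4,\qquad\delta N\le\gamma k .
\]
Then $H_0\ge\gamma M$ whenever $0\le h\le\gamma k$.

\pf{Proof}
Implied constants depend only on $\nu_0$, and errors in matrices are
measured in operator norm. Note that $\delta\le\gamma$.
The diagonal of $K$ shows that $P_{xx}=\nu+O(\delta)$.
The real symmetric matrix
$L_{xy}=P_{xy}Q_{yx}=P_{xx}\delta_{xy}-R_{xy}$ is therefore
$\nu\bnu(I-J/N)+O(\delta)$. For any vectors $\phi_x$, this gives
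\begin{equation}
\sum_{x,y}L_{xy}\langle\phi_x,\phi_y\rangle
=\bigl(\nu\bnu+O(\delta)\bigr)\sum_x\|\phi_x\|^2
-\frac{\nu\bnu}{N}\Bigl\|\sum_x\phi_x\Bigr\|^2 .
\label{L}
\end{equation}

\medskip\noindent{\it Step 1: one flip.}
We show that
\begin{equation}
w(D-l)\ge\nu\bnu/2\qquad\text{for }1\le l\le\min(k,D-1).
\label{one}
\end{equation}
Let $\psi\in\F$ be a normalized highest weight state with $D-l$ up
electrons and one down electron. Put
\[
\Psi_x=a_{x\dn}\psi,\qquad\phi_x=a^\dagger_{x\up}\Psi_x,\qquad
\Sigma=\sum_x\|\phi_x\|^2 .
\]
Then $\sum_x\|\Psi_x\|^2=1$ and $\sum_x\phi_x=S^+\psi=0$. Also
\begin{equation}
\langle W\rangle=\sum_x\|a_{x\up}\Psi_x\|^2=\nu-\Sigma+O(\delta).
\label{WS}
\end{equation}
Since $\Sigma=\sum_x\langle a_{x\up}\phi_x,\Psi_x\rangle$ and
$\Psi_x=\sum_yP_{xy}\Psi_y$, the Schwarz inequality gives
\[
\Sigma^2\le\Xi:=\sum_{x,y}P_{xy}
\langle a_{x\up}\phi_x,a_{y\up}\phi_y\rangle .
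\]
To bound $\Xi$, let $\tilde\phi_x$ be $\phi_x$ with all of $V^\perp$
filled by up electrons. In the filled space
$\langle b^\dagger_{x\up}b_{y\up}\rangle=Q_{yx}$, so
\[
\Xi=\sum_{x,y}P_{xy}\langle c_{x\up}\tilde\phi_x,c_{y\up}\tilde\phi_y\rangle
-\sum_{x,y}L_{xy}\langle\phi_x,\phi_y\rangle .
\]
The state $c_{x\up}\tilde\phi_x$ has exactly $l$ empty sites, and $x$ is
one of them. Expand the first sum in the occupation basis.
A configuration with the set $E$ of empty sites contributes only when
$x,y\in E$. Hence the first sum is at most $\beta_k\Sigma$.
By (\ref{L}), the second sum is $(\nu\bnu+O(\delta))\Sigma$.
Therefore $\Sigma\le\nu-\frac34\nu\bnu+O(\delta)$.
With (\ref{WS}), this proves (\ref{one}) if $\gamma$ is small.

\medskip\noindent{\it Step 2: many flips.}
Put $\kappa=\nu^2\bnu/12$. Let $\psi\in\F$ be a normalized highest weight
state with $p$ up and $m$ down electrons, where $p+m=D-h'$ and
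$h'\ge0$. We show that
\begin{equation}
\langle W\rangle\ge2\kappa m-h'/3-O(\delta N).
\label{many}
\end{equation}
Define\footnote{The positivity of such an anticommutator is the T2
condition of reduced density matrix theory. Gao, Han and Khalaf
\cite{GHK} found numerically that this condition controls the stiffness
of flat-band superconductors.}
\[
\eta_x=a_{x\up}\rho_{x\dn},\qquad\zeta_z=\sum_xQ_{zx}\eta_x,\qquad
A=\sum_z\{\zeta_z,\zeta_z^\dagger\}
=\sum_{x,y}Q_{yx}\{\eta_x,\eta_y^\dagger\}.
\]
We first bound $\langle A\rangle$ from above. Since $Q$ is a projection,
\[
\sum_z\|\zeta_z\psi\|^2\le\sum_x\|\eta_x\psi\|^2\le\langle W\rangle .
\]
Since $\sum_xQ_{zx}a_{x\up}=0$, we may replace $\eta_x$ by
$\eta_x-\nu a_{x\up}$ in $\zeta_z$. Using
$\rho_{x\dn}^2=P_{xx}\rho_{x\dn}$, we get
\[
\sum_z\|\zeta_z^\dagger\psi\|^2
\le\sum_x\bigl\langle(P_{xx}-\rho_{x\up})(\nu-\rho_{x\dn})^2\bigr\rangle
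=\nu\bigl(\nu h'+\langle W\rangle\bigr)+O(\delta N).
\]
Thus
\begin{equation}
\langle A\rangle\le2\langle W\rangle+h'+O(\delta N).
\label{Aup}
\end{equation}

For a lower bound, put $S^-_x=a^\dagger_{x\dn}a_{x\up}=(S^+_x)^\dagger$
and $\Delta_x=a_{x\dn}a_{x\up}$. The relation
$[\rho_{x\dn},\rho_{y\dn}]=P_{xy}a^\dagger_{x\dn}a_{y\dn}
-P_{yx}a^\dagger_{y\dn}a_{x\dn}$ gives
\[
\{\eta_x,\eta_y^\dagger\}
=P_{xy}\bigl(\rho_{x\dn}\rho_{y\dn}+S^+_yS^-_x
-P_{yx}a^\dagger_{y\up}a_{x\up}\bigr)+P_{yx}\Delta_y^\dagger\Delta_x .
\]
Multiply by $Q_{yx}$ and sum. The last term contributes a nonnegative
operator, because the entrywise product $Q\circ P$ is positive
semidefinite. To the first two terms we apply (\ref{L}), noting that
$\|S^-\psi\|^2=p-m\le N$. Up to errors $O(\delta N)$, they contribute
\[
\nu\bnu\,(\nu m-m^2/N)\qquad\text{and}\qquad
\nu\bnu\,(\nu p-\langle W\rangle).
\]
The third term is a one-body operator with the matrix $-L\circ P$.
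Schur's bound $\|B\circ P\|\le\|B\|\max_xP_{xx}$ gives
$L\circ P=\nu^2\bnu I+O(\delta)$, so this term contributes
$-\nu^2\bnu p+O(\delta N)$. The terms in $p$ cancel. Since $m\le D/2$,
\[
\langle A\rangle\ge\nu\bnu\,\frac{m(D-m)}{N}-\langle W\rangle-O(\delta N)
\ge6\kappa m-\langle W\rangle-O(\delta N).
\]
Together with (\ref{Aup}), this is (\ref{many}).

\medskip\noindent{\it Step 3.}
We check the hypothesis of Lemma~2 with the constant $\kappa$.
Take $h'=h+j$ and $m\ge1$.
If $h'+m\le k$, Lemma~1 and (\ref{one}) give
$\langle W\rangle\ge\kappa m$.
Otherwise $m+j>k-h\ge k/2$. Then
\[
h/3+O(\delta N)=O(\gamma k)\le\kappa(m+j)
\]
for small $\gamma$, and (\ref{many}) gives
$\langle W\rangle\ge\kappa m-2j$.
Lemma~2 yields $H_0\ge\kappa M/6\ge\gamma M$. \hfill$\square$
\par\bigskip

For an explicit example, let $Z$ be a symmetric conference matrix.
This means that $Z_{xx}=0$, $Z_{xy}=\pm1$ for $x\ne y$, and
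$Z^2=(N-1)I$. Paley's construction gives one whenever $N-1$ is a prime
power congruent to $1$ modulo $4$. The hopping $T=Z+\sqrt{N-1}\,I$
differs from uniform hopping only by signs and a shift. Here
\[
P=\frac12\Bigl(I-\frac{Z}{\sqrt{N-1}}\Bigr),\qquad\nu=\frac12,\qquad
\delta=\frac1N,\qquad\beta_k\le\frac12+\frac{k-1}{2\sqrt{N-1}} .
\]
For large $N$, Proposition~1 applies with $k=\lceil\sqrt{N-1}/8\rceil$.
It gives ferromagnetism and a uniform spin gap with up to
$\gamma\sqrt{N-1}/8$ holes.

\pf{Proof of Theorem 2(a)}
It suffices to show that, with probability tending to one,
$\beta_k\le\nu+\nu\bnu/4$ for some $k$ proportional to $N$, and
$\|K\|$ is smaller than any given constant.
Write $P=uP_0u^*$ with $u$ Haar distributed in $U(N)$.
If $F(u)$ is real and $\ell$-Lipschitz in the Hilbert--Schmidt metric,
then \cite{MM}
\begin{equation}
\Pr(|F-\E F|\ge\varepsilon)\le2\exp(-N\varepsilon^2/C\ell^2)
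\label{conc}
\end{equation}
with a universal $C$.

For a unit vector $v$, the function $\langle v,Pv\rangle$ has mean $\nu$
and is $2$-Lipschitz. The norm of $P_{EE}-\nu I$ is at most twice the
maximum modulus of its quadratic form on a $1/4$-net of the unit sphere
of $\C^E$. For $|E|=k$ these nets have at most $\binom Nk81^k$ points in
all. So (\ref{conc}) gives the bound on $\beta_k$ if $k/N$ is a small
enough constant.

We turn to $K$, which is real and symmetric with $\|K\|\le1$.
The moments
\[
\E R_{xx}=\frac{D(D+1)}{N(N+1)},\qquad
\E R_{xy}=\frac{D(N-D)}{N(N^2-1)}\quad(x\ne y)
\]
give $\|\E K\|=O(1/N)$. Fix $\varepsilon\in(0,1)$, and let $\mathcal B$
be the set of real vectors $f$ with $\|f\|_2\le1$ and
$\|f\|_\infty\le\lambda$. Regarding $f\in\mathcal B$ as a diagonal
matrix, we have $\langle f,Rf\rangle=\Tr(PfPf)$. This is
$4\lambda$-Lipschitz in $u$, since $\|fPf\|_{\rm HS}\le\lambda$.
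The set $\mathcal B$ has an $\varepsilon$-net of at most
$(3/\varepsilon)^N$ points. If $\lambda$ is small in terms of
$\varepsilon$, then (\ref{conc}) gives
$|\langle f,Kf\rangle|\le4\varepsilon$ on all of $\mathcal B$, with
probability tending to one.

Any real unit vector is $f'+f''$, where $f'\in\mathcal B$ and $f''$ is
its restriction to at most $\lambda^{-2}$ sites. By (\ref{conc}), with
probability tending to one all entries of $P-\nu I$ are
$O(\sqrt{\log N/N})$. Each column of $K$ then has norm
$O(\log N/\sqrt N)$, so $\|Kf''\|\to0$ uniformly.
Hence $\|K\|\le5\varepsilon$ for large $N$. \hfill$\square$

\section{Second proof: many holes}
\label{s:second}
When $N/D$ is large, the interaction on the one-flip states is close to
its average. These states form a space of exponentially large
dimension, so we need an estimate that tolerates such dimensions.

In this section $C$ denotes universal constants. For a random matrix
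$Y$ we write $\nm Y=(\E\|Y\|^{2D})^{1/2D}$. ``Gaussian'' means that the
entries are independent standard complex Gaussians. We use three
standard bounds \cite{Ver}:
\begin{itemize}
\item the norm of an $a\times b$ Gaussian matrix has $L^q$ norm at most
$C\sqrt{a+b+q}$;
\item the largest row norm of an $N\times D$ Gaussian matrix $G$ has
$L^q$ norm at most $C\sqrt{D+\log N+q}$;
\item $\nm{G^*G-NI}\le C\sqrt{ND}$ when $D\le N$.
\end{itemize}
The next lemma adapts the moment comparisons of Haagerup and
Thorbj{\o}rnsen \cite{HT} and Buchholz \cite{Bu}.

\stm{Lemma 3}
Let $Y_1,\ldots,Y_N$ be fixed $d\times d$ matrices, with $d\le2^D$.
Suppose that $\|Y_x\|\le1$, and that $\sum_xY_xY_x^*$ and
$\sum_xY_x^*Y_x$ have norms at most a positive integer $r$.
If $u_x,v_x\in\C^D$ are independent Gaussian vectors, then
$X=\sum_xu_xv_x^*\otimes Y_x$ satisfies $\nm X\le C\sqrt{D(D+r)}$.

\pf{Proof}
By Wick's formula, $\E\Tr(XX^*)^D$ is a sum over two pairings of the
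$2D$ factors, $\pi$ for the $u$'s and $\pi'$ for the $v$'s.
Each term is a power of $D$, depending only on $\pi$ and $\pi'$, times
\[
\Tr\sum Y_{x_1}Y^*_{x_2}\cdots Y_{x_{2D-1}}Y^*_{x_{2D}} .
\]
The sum runs over indices that are constant on the blocks of
$\pi\vee\pi'$. Every block has at least two elements.

Attach an auxiliary space $\C^N$ to each block. Write $Y^\#$ for $Y$ or
$Y^*$. Replace the first factor of the block by the row
$\sum_xY^\#_x\otimes\langle x|$, the last by the column
$\sum_xY^\#_x\otimes|x\rangle$, and the others by
$\sum_xY^\#_x\otimes|x\rangle\langle x|$. The displayed sum is the
product of these operators. Rows and columns have norms at most
$\sqrt r$, and the other factors have norms at most $1$. So the trace
has modulus at most $d\,r^{\#\text{blocks}}$.

For $X_0=\sum_{x=1}^ru_xv_x^*$, the same expansion has exactly
$r^{\#\text{blocks}}$ in this place. Hence
\[
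\E\Tr(XX^*)^D\le d\,\E\Tr(X_0X_0^*)^D\le dD\,\E\|X_0\|^{2D}.
\]
Let $\mathcal V$ be the $D\times r$ matrix with columns $v_x$.
Given $\mathcal V$, the matrix $X_0$ has the law of
$G_0(\mathcal V\mathcal V^*)^{1/2}$ with a $D\times D$ Gaussian $G_0$.
Thus $\nm{X_0}\le C\sqrt{D(D+r)}$. \hfill$\square$

\stm{Proposition 2}
There is a universal $C_1$ such that, for random $V$ and with
probability at least $1-e^{-D}$, we have $w(p)\ge p/2N$ for all $p\le D$
with $pN\ge C_1D^2$.

\pf{Proof}
Let $V$ be the column space of an $N\times D$ Gaussian matrix $G$, with
rows $g_x$. Put
\[
\varepsilon=\frac{D(D+\log N)}{pN}\le C_1^{-1}+2C_1^{-1/2},
\]
where we used $\log N\le2\sqrt N$. We take $C_1$ large, so that
$\varepsilon$ is small.

Let $f_1,\ldots,f_D$ be canonical fermion annihilators, and put
$f(g)=\sum_jg_jf_j$. In an orthonormal basis of $V$, a state with one
down electron is a family $\psi=(\psi_i)_{i\le D}$ of $p$-particle
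states, and $S^+\psi=\sum_if_i^\dagger\psi_i$.
For $D\times D$ matrices $B_1,B_2$ define
\[
\mathcal T(B_1,B_2)\psi
=\Bigl(\sum_{i,j}(GB_1)_{xi}(GB_2)_{xj}f_j\psi_i\Bigr)_{x\le N}.
\]
If $B=(G^*G/N)^{-1/2}$, the columns of $GB/\sqrt N$ are an orthonormal
basis of $V$. In this basis
\begin{equation}
W=N^{-2}\,\mathcal T(B,B)^*\mathcal T(B,B).
\label{WT}
\end{equation}

We first study $W_G=\mathcal T(1,1)^*\mathcal T(1,1)$. Its quadratic form
is
\[
\sum_x\sum_{i,j,k,l}\bar G_{xk}\bar G_{xl}G_{xi}G_{xj}
\langle f_l\psi_k,f_j\psi_i\rangle .
\]
Wick ordering gives $W_G=\E W_G+W_2+W_4$, with terms of degrees $0$, $2$
and $4$. The mean is
\begin{equation}
\E W_G=N(p+1-S^-S^+).
\label{mean}
\end{equation}
The part $W_2$ has four terms, each containing one factor $G^*G-NI$.
Since $\sum_{i,j}\|f_j\psi_i\|^2=p\|\psi\|^2$ and $p\le D$,
\[
\nm{W_2}\le4p\,\nm{G^*G-NI}\le C\sqrt\varepsilon\,pN .
\]

For $W_4$ we use Gaussian decoupling (see \cite{dG}). Write
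$G=\frac12(G^1+G^2+G^3+G^4)$ with independent Gaussian $G^a$.
Given $G$, the entries of $G^a$ have mean $G/2$, and corresponding
entries of $G^a$ and $G^{a'}$ have covariance $-1/4$ for $a\ne a'$.
Therefore
\[
\E\bigl[\bar G^1_{xk}\bar G^3_{xl}G^2_{xi}G^4_{xj}\bigm|G\bigr]
=\tfrac1{16}:\!\bar G_{xk}\bar G_{xl}G_{xi}G_{xj}\!:
\]
and $W_4=16\,\E[X|G]$, where
\[
X=\sum_x\bar g^1_x(g^2_x)^{\rm T}\otimes f(g^3_x)^\dagger f(g^4_x).
\]
Let $\chi$ be the largest row norm in $G^3$ and $G^4$, and let
$\Gamma=\max(\|G^3\|,\|G^4\|)$. We have $\|f(g)\|=\|g\|$, and
$\sum_xf(g^a_x)^\dagger f(g^a_x)\le p\Gamma^2$ on $p$-particle states for
$a=3,4$. Conditionally on $G^3$ and $G^4$, Lemma~3 thus applies to
$Y_x=\chi^{-2}f(g^3_x)^\dagger f(g^4_x)$ with
$r=\lceil p\Gamma^2/\chi^2\rceil$. It bounds the conditional moment norm
of $X$ by $C(D\chi^2+\sqrt{Dp}\,\chi\Gamma)$. By the inequalities of
Jensen and H\"older,
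\[
\nm{W_4}\le16\nm X\le C(\varepsilon+\sqrt\varepsilon)\,pN .
\]

Now use Markov's inequality in the form
$\Pr(\|Y\|>e^2\nm Y)\le e^{-4D}$. With probability at least
$1-(D+1)e^{-4D}\ge1-e^{-D}$, we have for all the allowed $p$
\begin{equation}
\|W_G-\E W_G\|\le C\sqrt\varepsilon\,pN,\qquad
\|B-1\|\le C\sqrt\varepsilon .
\label{dev}
\end{equation}

It remains to pass from $\mathcal T(1,1)$ to $\mathcal T(B,B)$.
If $B_1$ and $B_2$ are unitary, then
$\|\mathcal T(B_1,B_2)\|=\|\mathcal T(1,1)\|$, because $B_1$ rotates the
index $i$ and $B_2$ is implemented by a unitary on the Fock space.
Every contraction is an average of two unitaries, and $\mathcal T$ is
bilinear. So in general
\[
\|\mathcal T(B_1,B_2)\|\le\|B_1\|\,\|B_2\|\,\|\mathcal T(1,1)\| .
\]
With (\ref{mean}) and (\ref{dev}), this gives
$\|\mathcal T(B,B)-\mathcal T(1,1)\|\le C\sqrt{\varepsilon pN}$.
On the kernel of $S^+$, equations (\ref{WT})--(\ref{dev}) now give
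$W\ge(1-C\sqrt\varepsilon)(p+1)/N$. \hfill$\square$

\pf{Proof of Theorem 2(b)}
Take $C_0=4C_1$. If $j\le n/2$, a highest weight state with $n-j$
electrons has $p\ge n/4$. Proposition~2 and Lemma~1 then give
$W\ge(n/8N)M$. If $j>n/2$, the hypothesis of Lemma~2 holds because
$W\ge0$. Apply Lemma~2 with $\gamma=n/8N$. \hfill$\square$

\section{Third proof: the phase boundary}
\label{s:third}
Let $V$ be the column space of any $N\times D$ matrix $G$ of rank $D$,
with rows $g_x$. The columns identify $\F$ with the exterior algebra of
$\C^D\otimes\C^2$. This identification respects the spin, and turns
$c_{x\sigma}$ into $f_\sigma(g_x)=\sum_jG_{xj}f_{j\sigma}$.
The ground states are the solutions of
\begin{equation}
f_\dn(g_x)f_\up(g_x)\psi=0,\qquad x=1,\ldots,N .
\label{gs}
\end{equation}

\pf{Proof of Theorem 1(b)}
The highest weight states with $n-1$ up electrons and one down electron
form a space of dimension
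\[
D\binom D{n-1}-\binom Dn=\frac{D(D+1)}n\binom{D-1}{n-2}.
\]
For $g_x\ne0$, the left side of (\ref{gs}) is a state of $n-2$ up
electrons that is annihilated by $f_\up(g_x)$. So each site imposes at
most $\binom{D-1}{n-2}$ conditions. A nonzero solution exists when
$nN<D(D+1)$.\footnote{These solutions correspond to the linear syzygies
of the points $[g_x]$ in projective space, and the count is the one in
Lorenzini's minimal resolution conjecture \cite{Lor}. Vanishing theorems
for syzygies, such as \cite{Voi}, bear on the one-flip sector only and
give no energy gap.} \hfill$\square$

\pf{Proof of Theorem 1(a)}
Ferromagnetism means that (\ref{gs}) has no nonzero solution in the
sectors $S<n/2$. This is the nonvanishing of some minor, which is a
polynomial in $G$. So if one $V$ is ferromagnetic at $n$, then almost
every $V$ is. In that case we call the triple $(D,s,h)$ good.
Goodness is monotone in two ways.

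(i) If $(D,s,h)$ is good, so is $(D,s+1,h)$. Indeed, a new row of $G$
only adds an equation to (\ref{gs}).

(ii) If $(D,s,h)$ is good, so is $(D+1,s,h)$. Take a random
$V\subset\C^{N+1}$ of dimension $D+1$. Each
$V_y=\{v\in V:v_y=0\}$ is a random $D$-dimensional subspace of $\C^N$,
so almost surely all the $V_y$ are ferromagnetic at $n$.
Let $\psi$ be a ground state for $V$ with $n+1$ electrons.
The state $c_{y\sigma}\psi$ has no electron at $y$. If nonzero, it is
therefore a ground state for $V_y$, and has maximal spin.

A state has maximal spin exactly when it is annihilated by all the
singlet operators $\Delta_{xz}=c_{x\up}c_{z\dn}+c_{z\up}c_{x\dn}$.
Hence $c_{y\sigma}\Delta_{xz}\psi=0$ for all $y$ and $\sigma$.
Since $\Delta_{xz}\psi$ has $n-1\ge1$ electrons, it vanishes.
So $\psi$ has maximal spin, which proves (ii).

The triple $(2,1,0)$ is good, because a nonzero quadratic form on $\C^2$
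cannot vanish on three distinct lines. By (i) and (ii), every triple
with $h=0$ is good.

By Theorem~2(a) with $D/N=1/2$, there is $\alpha_1>0$ such that
$(r,r,h)$ is good whenever $1\le h\le\alpha_1r$. Here we take $\alpha_1$
so small that this inequality forces $r$ to be large.
By (i) and (ii), $(D,s,h)$ is good whenever $h\le\alpha_1\min(D,s)$.

Put $\alpha=\alpha_1/\max(1,C_0)$, and suppose that $hD\le\alpha ns$.
Then $h\le\alpha_1s$, so we are done if $h\le\alpha_1D$. Otherwise
$nN\ge ns\ge hD/\alpha\ge C_0D^2$, and Theorem~2(b) applies.
\hfill$\square$

\section{A counterexample}
\label{s:counter}
The theorem of \cite{M99b} states that, for every real symmetric hopping
matrix and every $n\le D$, the absence of ground states with $S=n/2-1$
implies ferromagnetism at $n$. We show that this fails for $n<D$.

\stm{Theorem 3}
There is a real symmetric hopping matrix with $N=126$ and $D=16$ such
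that, for $n=4$ and every $U>0$, the model has a ground state with $S=0$
but no ground state with $S=1$.

\pf{Proof}
Let ${\bf16}$ be a half-spin representation of ${\rm Spin}(10)$.
We use the standard decompositions \cite{Sl}
\[
\wedge^2{\bf16}={\bf120},\qquad
{\rm Sym}^2{\bf16}={\bf126}\oplus{\bf10}.
\]
On the representation with highest weight $\lambda$, the Casimir
operator is $\mathcal C=\sum_{i=1}^5\lambda_i(\lambda_i+10-2i)$.
Its values on ${\bf16},{\bf120},{\bf126},{\bf10}$ are
$45/4,\,21,\,25,\,9$. Its only values below $16$ are $0$, $9$ and
$45/4$.

Realize ${\bf16}^*$ as $\wedge^{\rm even}\C^5$. The pure spinors
$1+\omega+\frac12\omega\wedge\omega$ with $\omega\in\wedge^2\mathbb Z^5$
are Zariski dense, up to scale, in the orbit of a highest weight vector.
Their squares therefore span ${\bf126}^*$. Choose $126$ of them with
linearly independent squares, and take them as the rows $g_x$ of $G$.
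This real matrix has rank $16$, since the span of these squares contains
the square of every pure spinor, and the pure spinors span ${\bf16}^*$.
Let $V$ be its column space, and put $T=Q$.

The four-electron states of $\F$ form the space
$\wedge^4({\bf16}\otimes\C^2)$. Let $\Pi_{ij}$ project the orbitals of
electrons $i$ and $j$ onto ${\bf126}$. Then (\ref{gs}) says that
$\Pi_{ij}\psi=0$ for all $i<j$.

The total Casimir operator is $\mathcal C=45+2\sum_{i<j}\Omega_{ij}$,
where $\Omega_{ij}$ equals $-3/4$, $5/4$ and $-27/4$ on ${\bf120}$,
${\bf126}$ and ${\bf10}$ respectively. Let $\mathcal E_{ij}$ exchange
the spins of the two electrons. On antisymmetric states,
\[
\Omega_{ij}=-\tfrac{15}4+3\mathcal E_{ij}+8\Pi_{ij}.
\]
For four spins, $\sum_{i<j}\mathcal E_{ij}=S(S+1)$. Hence
\begin{equation}
\mathcal C=6S(S+1)+16\sum_{i<j}\Pi_{ij}.
\label{cas}
\end{equation}
A ground state with $S=1$ would have $\mathcal C=12$, which is not a
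possible value.

Let $\tau\in{\bf10}\otimes{\bf10}\subset{\bf16}^{\otimes4}$ be the
nonzero invariant tensor. It is symmetric within each pair of indices,
and under the exchange of the two pairs. The state
\[
\psi=\sum_{i,j,k,l}\tau_{ijkl}\,
f^\dagger_{i\up}f^\dagger_{j\dn}f^\dagger_{k\up}f^\dagger_{l\dn}|0\rangle
\]
has $S=0$ and $\mathcal C=0$. By (\ref{cas}), it solves (\ref{gs}).
It vanishes only if $\tau_{ijkl}=\tau_{ilkj}$, that is, only if $\tau$
is totally symmetric. In that case all six $\Omega_{ij}$ would equal
$-27/4$ on $\tau$. This would give $\mathcal C\tau=-36\tau$,
contradicting invariance. So $\psi\ne0$.\footnote{The tensor $\tau$
expresses the classical quadratic relation among the ten quadrics that
define the spinor variety; see \cite{Mu}.} \hfill$\square$
\par\bigskip

The argument in Section~5 of \cite{M99b} freezes the positions of all
down electrons but one. The resulting amplitudes solve the one-flip
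equations for the smaller band of states vanishing on those positions.
They need not solve the equations for $V$. We used this freezing, in its
valid form, in (ii) above.

Lemma~1 supplies a correct replacement for the theorem: $V$ is
ferromagnetic at $n$ if there is no one-flip ground state for any
electron number between $n/2+1$ and $n$.
Our example does not affect the criterion of \cite{M93} for $n=D$, nor
does it address the translation invariant single-band statement of
\cite{M99a}.

\end{document}
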